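\documentclass[12pt]{amsart}
\usepackage{amssymb}
\def\D{{\Delta}}
\def\H{{\mathcal H}}
\def\E{{\mathcal E}}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\st}{st}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Example}[Theorem]{Example}

\begin{document}
\title[The second power of a squarefree monomial ideal]{A splitting of the second power\\ of a squarefree monomial ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Over the subring generated by the squares of the variables, the quotient by the second power of a squarefree monomial ideal is a direct sum of Stanley-Reisner rings. We use this to give short proofs of the theorems of Terai and Trung on its associated primes and its depth.
\end{abstract}

\section*{Introduction}

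Let $\H$ be a hypergraph with edge ideal $I \subset R = k[x_1,\dots,x_n]$, where $k$ is a field.
Terai and Trung \cite{TT} determined the associated primes of $I^2$. Their main theorem says that the prime generated by the variables indexed by a set $C$ is associated to $I^2$ exactly when the hypergraph induced on $C$ has a so-called 2-saturating set. In particular, $\depth R/I^2 > 0$ exactly when $\H$ has no such set. For graphs they also characterized the condition $\depth R/I^2 > 1$. Their proofs rest on Takayama's formula for local cohomology \cite{Ta}, a description of the saturation of $I^2$, and localization. \par

Other routes to these results are known. Herzog and Hibi \cite{HH} bounded the exponents of socle monomials by an elementary argument, and independently found the criterion for positive depth in the graph case. Their bound can replace Takayama's formula in the proof of the main theorem. The shortest earlier proof known to us is obtained in this way: one localizes at the given prime, bounds the exponents in the socle, and translates the condition on the remaining monomials. This argument does not detect depth greater than one. For graphs, Hien, Lam and Trung \cite{HLT} derived the associated primes of $I^2$ from a study of matchings in weighted graphs. Wang and Lu \cite{WL} recently gave a formula for the depth of every power, using Takayama's formula and the homology of secant complexes. \par

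Our proof consists in regarding $R/I^2$ as a module over $S = k[x_1^2,\dots,x_n^2]$. Sorting the monomials by the parities of their exponents gives
$$R/I^2 \cong \bigoplus_{U \subseteq \{1,\dots,n\}} k[\D(U)]$$
for explicit simplicial complexes $\D(U)$ (Lemma \ref{split}). The associated primes of a Stanley-Reisner ring correspond to the facets, and the condition for being a facet of $\D(U)$ is the definition of a 2-saturating set. This proves the main theorem for all hypergraphs and all primes at once (Theorem \ref{asso}). No localization, socle, saturation or local cohomology is needed. \par

The same isomorphism computes the depth. For a graph, each $\D(U)$ is a star or a union of stars, and the criterion for $\depth R/I^2 > 1$ follows in a few lines (Theorem \ref{depth graph}). We use only textbook facts on primary decomposition, Stanley-Reisner ideals and depth. The applications to symbolic powers and cover ideals in \cite{TT} are not treated here. \par

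The ingredients have precedents. Restriction to a subring of powers of the variables is the monomial analogue of the Frobenius pushforward. Monta\~no and N\'u\~nez-Betancourt \cite{MN} used such splittings to compare the depths of symbolic powers. The complexes $\D(U)$ are among Takayama's complexes, and several of them were computed in \cite[Section 4]{TT}. Their Stanley-Reisner ideals are radicals of colon ideals of $I^2$, which were recently studied for graphs by Muta \cite{Mu}. Accordingly, Corollary \ref{transfer}(b) is a form of Hochster's theorem that the depth of a monomial quotient is the least depth of the quotients by such radicals \cite{Ho}. We do not use that theorem, and we claim no priority for the splitting, which may be implicit in Hochster's work. Our contribution is the derivation of the theorems of \cite{TT} from it. \par

Section 1 establishes the splitting. Section 2 proves the main theorem and specializes it to graphs. Section 3 deals with depth greater than one.

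\section{Splitting over the ring of squares}

Throughout, $\H$ is a family of non-empty subsets, called {\em edges}, of $V = \{1,\dots,n\}$. Containments between edges are allowed. For $F \subseteq V$ put
$$\overline F = V \setminus F, \qquad x^F = \prod_{i \in F}x_i, \qquad P_F = (x_i \mid i \in F).$$
The {\em edge ideal} of $\H$ is $I = (x^F \mid F \in \H)$. Every proper squarefree monomial ideal is of this form. Whenever we speak of two edges, they are allowed to coincide. \par

Let $S = k[y_1,\dots,y_n] \subseteq R$, where $y_i = x_i^2$. For a simplicial complex $\Gamma$ of subsets of $V$, we form the Stanley-Reisner ring $k[\Gamma]$ as a quotient of $S$. It has a basis consisting of the monomials of $S$ whose support is a face of $\Gamma$. Its associated primes are the ideals $(y_i \mid i \in C)$ for which $\overline C$ is a facet \cite[Theorem 5.1.4]{BH}. We allow the {\em void} complex, which has no faces and whose ring is zero. It is different from the complex $\{\emptyset\}$, whose ring is $k$. \par

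For $U \subseteq V$ define
$$\D(U) := \{W \subseteq V \mid \text{any two edges contained in } U \cup W \text{ meet outside } W\}.$$
The condition persists when $W$ shrinks, so $\D(U)$ is a simplicial complex. The faces of $\D := \D(\emptyset)$ are the {\em independent} sets, those containing no edge.

\begin{Lemma} \label{split}
As an $S$-module, $R/I^2 \cong \bigoplus_{U \subseteq V} k[\D(U)]$.
\end{Lemma}

\begin{proof}
Every monomial of $R$ is uniquely of the form $x^Uw$ with $U \subseteq V$ and $w$ a monomial of $S$. Thus $R = \bigoplus_U x^US$, and the monomial ideal $I^2$ splits accordingly.
Let $W$ be the support of $w$. Then $x_i$ divides $x^Uw$ if and only if $i \in U \cup W$, and $x_i^2$ divides $x^Uw$ if and only if $i \in W$. Hence $x^Fx^G$ divides $x^Uw$ if and only if $F \cup G \subseteq U \cup W$ and $F \cap G \subseteq W$. Therefore $x^Uw \notin I^2$ if and only if $W \in \D(U)$, so the image of $x^US$ in $R/I^2$ is isomorphic to $k[\D(U)]$.
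\end{proof}

Recall that the associated primes of a monomial ideal are all of the form $P_C$.

\begin{Corollary} \label{transfer}
{\rm (a)} $P_C$ is associated to $I^2$ if and only if $\overline C$ is a facet of some $\D(U)$. \par
{\rm (b)} $\depth R/I^2$ is the minimum of $\depth k[\D(U)]$ over the non-void $\D(U)$.
\end{Corollary}

\begin{proof}
(a) A $P_C$-primary submodule of $R/I^2$ is primary over $S$ to the prime $P_C \cap S = (y_i \mid i \in C)$, and this prime determines $C$. So a minimal primary decomposition of zero in $R/I^2$ over $R$ is also one over $S$. Hence $P_C$ is an associated prime over $R$ if and only if $(y_i \mid i \in C)$ is one over $S$. Now apply Lemma \ref{split}. \par
(b) The elements $y_1,\dots,y_n$ generate the maximal homogeneous ideal of $S$ and, up to radical, that of $R$. The depth of $R/I^2$ over either ring is therefore $n-h$, where $h$ is the largest degree in which its Koszul homology with respect to $y_1,\dots,y_n$ is non-zero \cite[Theorem 1.6.17]{BH}. Apply Lemma \ref{split} again.
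\end{proof}

\begin{Example}
{\rm Let $I = (x_1x_2,x_1x_3,x_2x_3) \subset k[x_1,x_2,x_3]$. Then $\D(U)$ consists of three isolated points if $|U| \le 1$, and of the two isolated points of $U$ if $|U| = 2$, while $\D(V) = \{\emptyset\}$. The last summand is spanned by $x_1x_2x_3$ and accounts for the embedded prime $(x_1,x_2,x_3)$.}
\end{Example}

\section{Associated primes and positive depth}

We recall the terminology of \cite{TT}. For $C \subseteq V$, the {\em induced subhypergraph} $\H_C$ has vertex set $C$ and edges $F \cap C$, $F \in \H$. The empty set may be one of these edges. A set $U \subseteq C$ is {\em decomposable} in $\H_C$ if it contains two edges of $\H_C$ with empty intersection, and {\em indecomposable} otherwise. It is a {\em 2-saturating set} of $\H_C$ if it is indecomposable in $\H_C$ and, for every $i \in C$, the set $U \setminus i$ is decomposable in $\H_{C \setminus i}$. (The hypergraph $\H_{C \setminus i}$ is written $\H_C(i)$ in \cite{TT}.) Note that $\H_V = \H$.

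\begin{Theorem} \label{asso} \cite[Theorems 3.1 and 2.2]{TT}
Let $I$ be the edge ideal of a hypergraph $\H$ and let $C \subseteq V$. Then $P_C$ is associated to $I^2$ if and only if $\H_C$ has a 2-saturating set. In particular, $\depth R/I^2 > 0$ if and only if $\H$ has no 2-saturating set.
\end{Theorem}

\begin{proof}
Let $U \subseteq V$. An edge $F$ lies in $U \cup \overline C$ if and only if $F \cap C \subseteq U \cap C$, and two edges meet outside $\overline C$ if and only if they meet in $C$. Thus
$$\overline C \in \D(U) \iff U \cap C \text{ is indecomposable in } \H_C.$$
Applying this to $C$ and to each $C \setminus i$, we see that $\overline C$ is a facet of $\D(U)$ if and only if $U \cap C$ is a 2-saturating set of $\H_C$. The first assertion now follows from Corollary \ref{transfer}(a). The second is the case $C = V$.
\end{proof}

The rest of the paper depends on an explicit description of the complexes $\D(U)$. For a complex $\Gamma$ and a set $A \subseteq V$, the {\em star} of $A$ is
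$$\st_\Gamma A := \{W \subseteq V \mid W \cup A \in \Gamma\}.$$
Its facets are the facets of $\Gamma$ that contain $A$. In particular, it is void if $A \notin \Gamma$. \par

We call $\H$ a {\em graph} if all edges have two elements. A {\em triangle} of a graph is a set $T$ of three pairwise adjacent vertices. We write $N(T)$ for the set of vertices adjacent to some vertex of $T$, so that $T \subseteq N(T)$.

\begin{Lemma} \label{stars}
Let $U$ be a non-empty subset of $V$. \par
{\rm (a)} If $|U| \le 2$, or if $\H$ is a graph and $U$ contains no triangle, then
$$\D(U) = \bigcup_{v \in U} \st_\D (U \setminus v).$$ \par
{\rm (b)} If $\H$ is a graph and $U$ contains a triangle $T$, then $\D(T)$ is the complex of independent subsets of $\overline{N(T)}$, and $\D(U) = \st_{\D(T)}(U \setminus T)$.
\end{Lemma}

\begin{proof}
(a) Fix $W$, and let $\E$ be the family of the sets $F \setminus W$, where $F$ runs over the edges contained in $U \cup W$. These are subsets of $U$ with at most two elements. We have $W \in \D(U)$ if and only if any two members of $\E$ meet, and $W \in \st_\D(U \setminus v)$ if and only if every member of $\E$ contains $v$. This gives the inclusion $\supseteq$. \par
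Suppose that any two members meet but no $v \in U$ lies in all of them. Then $\E$ is non-empty and all members have two elements. Let $\{a,b\}$ be one of them. A member avoiding $a$ has the form $\{b,c\}$, and a member avoiding $b$ must then be $\{a,c\}$. This is impossible if $|U| \le 2$. If $\H$ is a graph, it yields a triangle in $U$, contrary to the hypothesis. \par
(b) An edge that meets all three sides of $T$ is one of them, and each vertex of $T$ is the intersection of two sides. Hence $W \in \D(U)$ if and only if $W \cap T = \emptyset$ and the sides of $T$ are the only edges in $U \cup W$. This says that $W \cup (U \setminus T)$ is an independent subset of $\overline{N(T)}$. Both assertions follow, the first by taking $U = T$.
\end{proof}

A {\em cover} is the complement of an independent set. A triangle $T$ is {\em dominating} if $N(T) = V$.

\begin{Theorem} \label{asso graph} \cite[Theorems 3.8 and 2.8]{TT}
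Let $I$ be the edge ideal of a graph $\H$. Then $P_C$ is associated to $I^2$ if and only if $C$ is a minimal cover or, for some triangle $T$, a minimal member of the family of covers containing $N(T)$. In particular, $\depth R/I^2 = 0$ if and only if $\H$ has a dominating triangle.
\end{Theorem}

\begin{proof}
By Lemma \ref{stars}, every facet of a complex $\D(U)$ is a facet of $\D = \D(\emptyset)$ or of $\D(T)$ for some triangle $T$. The complements of the facets of $\D$ and of the $\D(T)$ are exactly the covers listed, so Corollary \ref{transfer}(a) applies. Finally, $\emptyset$ is not a facet of $\D$, and it is a facet of $\D(T)$ if and only if $N(T) = V$.
\end{proof}

\section{Depth greater than one}

Call a simplicial complex {\em good} if it is connected and has at least two vertices. This depends only on its one-dimensional skeleton. Every facet of a good complex has at least two vertices. The next lemma is classical, and we include the usual argument.

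\begin{Lemma} \label{good}
A non-void complex $\Gamma$ is good if and only if $\depth k[\Gamma] > 1$.
\end{Lemma}

\begin{proof}
If $\Gamma$ has fewer than two vertices, then $\dim k[\Gamma] \le 1$. Suppose that it has at least two. For $\Gamma = \Gamma_1 \cup \Gamma_2$ we apply the depth lemma \cite[Proposition 1.2.9]{BH} to
$$0 \to k[\Gamma] \to k[\Gamma_1] \oplus k[\Gamma_2] \to k[\Gamma_1 \cap \Gamma_2] \to 0,$$
noting that the ring of a complex with at least one vertex has positive depth.
If $\Gamma$ is disconnected, we can choose $\Gamma_1$ and $\Gamma_2$, each with a vertex, such that $\Gamma_1 \cap \Gamma_2 = \{\emptyset\}$. This gives $\depth k[\Gamma] = 1$. \par
If $\Gamma$ is connected, we use induction on the number of facets, the case of a simplex being clear. List the facets so that each one after the first meets an earlier one. Let $\Gamma_2$ be generated by the last facet and $\Gamma_1$ by the others. Both are good and they share a vertex. So the middle term has depth at least two, the right term has depth at least one, and $\depth k[\Gamma] \ge 2$.
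\end{proof}

Together with Corollary \ref{transfer}(b), this gives a criterion for arbitrary hypergraphs.

\begin{Corollary} \label{depth general}
$\depth R/I^2 > 1$ if and only if every non-void $\D(U)$ is good.
\end{Corollary}

Let $\D^{(1)}$ be the one-dimensional skeleton of $\D$. Distinct vertices $i,j$ of $\D$ are at distance at most two in $\D^{(1)}$ if and only if $\st_\D\{i\}$ and $\st_\D\{j\}$ share a vertex. A disconnected graph is understood to have infinite diameter.

\begin{Corollary} \label{diameter} \cite[Theorem 4.3]{TT}
If $\depth R/I^2 > 1$, then $\diam \D^{(1)} \le 2$.
\end{Corollary}

\begin{proof}
Let $i,j$ be distinct vertices of $\D$. By Lemma \ref{stars}(a) and Corollary \ref{depth general}, the complex $\D(\{i,j\}) = \st_\D\{i\} \cup \st_\D\{j\}$ is connected. So the two stars share a vertex.
\end{proof}

For a graph $\H$, the skeleton $\D^{(1)}$ is the complementary graph $\overline\H$.

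\begin{Theorem} \label{depth graph} \cite[Theorem 4.8]{TT}
Let $I$ be the edge ideal of a graph $\H$ on $n \ge 2$ vertices. Then $\depth R/I^2 > 1$ if and only if both of the following hold: \par
{\rm (a)} $\diam \overline\H \le 2$, \par
{\rm (b)} for each triangle $T$ of $\H$, the subgraph of $\overline\H$ induced on $\overline{N(T)}$ is connected and has at least two vertices.
\end{Theorem}

\begin{proof}
By Lemma \ref{stars}(b), each $\D(T)$ is non-void, and condition (b) says that it is good. So (a) and (b) are necessary by Corollaries \ref{depth general} and \ref{diameter}. \par

Conversely, assume (a) and (b). Then $\D$ and all the $\D(T)$ are good. In a good complex the star of any face $A$ is good. Indeed, for $A = \emptyset$ it is the whole complex, and otherwise its facets all contain $A$ and all have at least two vertices. \par

Let $U \neq \emptyset$ be such that $\D(U)$ is non-void. If $U$ contains a triangle $T$, then $\D(U)$ is the star of a face of $\D(T)$, hence good. Otherwise $\D(U)$ is the union of the non-void stars $\st_\D(U \setminus v)$, $v \in U$, each of which is good. Two of these, belonging to $v \neq w$, share a vertex: for $U = \{v,w\}$ this is (a), and for $|U| \ge 3$ any element of $U \setminus \{v,w\}$ will do. So $\D(U)$ is good, and Corollary \ref{depth general} gives $\depth R/I^2 > 1$.
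\end{proof}

\end{document}
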